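\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\sD}{\mathscr D}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\jp}[1]{\langle #1\rangle}
\renewcommand{\tilde}{\widetilde}

\title{Moderate deviations for the facilitated exclusion process out of equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove moderate deviation principles for the fluctuation fields of the one-dimensional facilitated exclusion process started from an arbitrary measurable density profile. Frozen, critical and empty regions are allowed. Both the symmetric and the totally asymmetric dynamics are covered, at every scale $\sqrt N\ll a_N\ll N$. The rate functions are in general not quadratic. The main step is to compare the process with the solution of the hydrodynamic equation started from the same microscopic configuration.
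\end{abstract}

\maketitle

\section{Introduction}

In the facilitated exclusion process (FEP), a particle may jump to an empty neighbouring site only if its other neighbour is occupied. The model goes back to \cite{RPV}, and is one of the simplest conservative systems with an absorbing phase transition. On $\Z$ the critical density is $1/2$. Regions of lower density freeze, while regions of higher density are active and invade the frozen ones.

The hydrodynamic limit of the symmetric FEP was obtained in \cite{BESS} for supercritical profiles, and in \cite{BES} for general ones, where it is a Stefan problem. The asymmetric FEP leads to a conservation law with non-concave flux \cite{ESZ}. Fluctuations were studied in \cite{BBCS} for step initial data and in \cite{EZ} in equilibrium. Moderate deviations from hydrodynamic limits were first considered in \cite{GQ}, for the symmetric exclusion process.

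The closest earlier result is due to Zhao \cite[Theorem 2.1]{Z}. It gives the moderate deviation principle for the FEP started from its invariant measure of constant density in $(1/2,1)$. The scale is $\sqrt N\ll a_N\ll N$ in the symmetric case, and $\sqrt N(\log N)^2\ll a_N\ll N$ in the asymmetric case. We remove the assumption of equilibrium, the restriction on the density, and the logarithm. The profile is any measurable function with values in $[0,1]$, and the result holds through free boundaries and shocks. At the critical density the hydrodynamic flow has only one-sided derivatives, which makes the rate functions non-quadratic. See Theorem \ref{thm:main}.

The proof in \cite{Z} uses a reference invariant measure, and none is available when two phases coexist. We use exact representations instead. In the symmetric case, the gaps between particles form the exclusion process with traps of \cite{EM}. Their time-integrated activity solves a discrete obstacle problem, as in Duvaut's treatment of the Stefan problem \cite{D} and in internal aggregation \cite{LP}. We remove the noise from this problem by subtracting a stochastic convolution, an idea from the theory of reflected SPDEs \cite{NP}. One-sided derivatives of obstacle problems go back to \cite{M}. In the asymmetric case, the FEP is a last passage percolation confined to a domain, as observed in \cite{BBCS} for step data. We dominate it by a solvable inhomogeneous model, and bound it from below by paths in thin strips.

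Section \ref{sec:model} contains the model and the results. Sections \ref{sec:sym} and \ref{sec:lin} treat the symmetric case, and Section \ref{sec:asym} the asymmetric one. Two auxiliary lemmas are proved in the appendices.

\subsection{Notation}
We write
\[h=1/N,\qquad \e=a_N/N,\qquad \kappa=a_N^2/N,\qquad \jp x=1+|x|,\]
and $\Delta_hf(y)=h^{-2}(f(y+h)+f(y-h)-2f(y))$. Constants $C,c>0$ do not depend on $N$. A function is \emph{caloric} if it solves $\pa_tf=\pa_y^2f$. We fix $T>0$. Let $\mathcal S$ be the Schwartz space, and give $\mathcal D([0,T],\mathcal S')$ the Skorokhod topology. Convergence in this space is implied by convergence for
\[\|\mu\|=\sup\big\{|\mu_t(H)|:\ t\le T,\ H\in\mathcal S,\ |H|+|H'|+|H''|\le\jp x^{-4}\big\}.\]

\section{Model and Results}\label{sec:model}

\subsection{The Facilitated Exclusion Process}
For $\eta\in\{0,1\}^\Z$, let $\eta^{i,i+1}$ be obtained by exchanging $\eta_i$ and $\eta_{i+1}$, and put $\mathscr Lf(\eta)=\sum_ic_i(\eta)\{f(\eta^{i,i+1})-f(\eta)\}$. The process $\eta(t)$ has generator
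\begin{itemize}
\item $N^2\mathscr L$, with $c_i=\eta_{i-1}\eta_i(1-\eta_{i+1})+\eta_{i+2}\eta_{i+1}(1-\eta_i)$, in the symmetric case;
\item $N\mathscr L$, with $c_i=\eta_{i-1}\eta_i(1-\eta_{i+1})$, in the asymmetric case.
\end{itemize}

\subsection{Hydrodynamic equations and initial measures}
Fix a measurable $\rho_0:\R\to[0,1]$ and let $F_0(x)=\int_0^x\rho_0$. Nondecreasing $1$-Lipschitz functions, such as $F_0$, are called \emph{height functions}. Set
\[\cH(r)=(2-1/r)^+,\qquad A(r)=(1-r)\cH(r).\]

In the symmetric case, $\rho$ is the $[0,1]$-valued solution of the Stefan problem
\begin{equation}\label{stefan}
\rho_t=\rho_0+\pa_x^2\int_0^t\cH(\rho_s)\,ds,\qquad t\ge0.
\end{equation}
By Lemma \ref{lem:pde} it is unique, and $\theta=\cH(\rho)$ is continuous for $t>0$. Let $\cA=\{t>0,\ \theta>0\}$ be the active region. Let $\cG\supset\cA$ be the largest open subset of $(0,\infty)\times\R$ on which $\rho\ge1/2$ almost everywhere. Thus $\cG\setminus\cA$ consists of critical plateaus. We shall see that $\rho$ is smooth in $\cG$.

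In the asymmetric case, $\rho$ is the entropy solution of $\pa_t\rho+\pa_xA(\rho)=0$. We use two classical facts \cite{HR,KR}. First, $\rho=\pa_xF$, where $F$ is the unique Lipschitz viscosity solution of
\begin{equation}\label{HJ}
\pa_tF+A(\pa_xF)=0,\qquad F(0,\cdot)=F_0.
\end{equation}
Second, two entropy solutions satisfy
\begin{equation}\label{L1}
\int_{-R}^R|\rho_t-\tilde\rho_t|\le\int_{-R-2t}^{R+2t}|\rho_0-\tilde\rho_0|.
\end{equation}

Let $\rho_i^N(t)$ be the mean of $\rho_t$ over the cell $((i-1)h,ih]$. For $\sqrt N\ll a_N\ll N$, the fluctuation field is
\[\mu^N_t(H)=\frac1{a_N}\sum_{i\in\Z}\big(\eta_i(t)-\rho^N_i(t)\big)H(ih).\]
We make two assumptions on the law of $\eta(0)$.
\begin{itemize}
\item[(H1)] For all finite intervals $J\subset\Z$ and all $r>0$,
\[\PP\Big(\Big|\sum_{i\in J}(\eta_i(0)-\rho_i^N(0))\Big|>r|J|^{1/2}\Big)\le Ce^{-cr^2}.\]
\item[(H2)] There is a bounded measurable $B\ge0$ such that $\kappa^{-1}\log\E e^{\kappa\mu_0^N(\phi)}\to\frac12\int B\phi^2$ for all $\phi\in C_c^\infty(\R)$.
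\end{itemize}
For every $\rho_0$, they hold for the product measure with means $\rho_i^N(0)$, with $B=\rho_0(1-\rho_0)$. This follows from Hoeffding's inequality and a Taylor expansion. They also hold for the invariant measure $\pi_r$ of density $r\in(1/2,1)$, with $B=r(1-r)(2r-1)$. There (H2) is \cite[Lemma 3.2]{Z}, and (H1) follows from Azuma's inequality and the martingale decomposition in the proof of that lemma.

\subsection{Moderate deviations for the fluctuation fields}
The initial rate function is
\[Q_{\rm ini}(\mu)=\sup_{\phi\in C_c^\infty(\R)}\Big\{\mu_0(\phi)-\frac12\int B\phi^2\Big\}.\]

In the symmetric case we need a substitute for $\int_0^t\cH'(\rho_s)\mu_s\,ds$. Call $\mu\in\mathcal D([0,T],\mathcal S')$ \emph{admissible} if there is a continuous function $\psi$ on $[0,T]\times\R$, of polynomial growth, such that
\begin{equation}\label{adm}
\begin{gathered}
\psi=0\ \text{ outside }\cG,\qquad \psi\ge0\ \text{ outside }\cA,\\
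\pa_t\psi\ge\rho^{-2}\mu\ \text{ in }\cG,\quad\text{with equality in }\cA\cup\{\psi>0\}.
\end{gathered}
\end{equation}
The second line is meant in distributions, for $t<T$. There is at most one such $\psi$. Indeed, if $\psi,\tilde\psi$ both qualify, then $\pa_t(\psi-\tilde\psi)\le0$ on the open set $\{\psi>\tilde\psi\}$, which is therefore empty. For admissible $\mu$ put $\bar\mu_t=\mu_t-\mu_0-\pa_x^2\psi_t$ and
\[Q^{\rm sym}_{\rm dyn}(\mu)=\sup_{H\in C_c^\infty([0,T]\times\R)}\Big\{\bar\mu_T(H_T)-\int_0^T\bar\mu_t(\pa_tH_t)\,dt-\int_0^T\!\!\int A(\rho)(\pa_xH)^2\,dx\,dt\Big\}.\]
For other $\mu$, put $Q^{\rm sym}_{\rm dyn}(\mu)=+\infty$.

In the asymmetric case we need the derivative of the flow \eqref{HJ}. Call $U_0\in C(\R)$ a \emph{tangent direction} if there are $\e_n\downarrow0$ and height functions $F_0^n$ such that $\e_n^{-1}(F_0^n-F_0)\to U_0$ locally uniformly.

\begin{proposition}\label{prop:der}
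In this situation, the solutions $F^n$ of \eqref{HJ} with data $F_0^n$ satisfy $\e_n^{-1}(F^n-F)\to U$ in $C([0,T],L^1_{\rm loc}(\R))$, where $U$ depends only on $\rho_0$ and $U_0$.
\end{proposition}

Formulas for $U$ are given in \eqref{U1}--\eqref{U3}. Set $Q_{\rm dyn}^{\rm asym}(\mu)=0$ if $\mu_t=\pa_xU(t,\cdot)$ for all $t\le T$, for some tangent direction $U_0$. Otherwise set $Q_{\rm dyn}^{\rm asym}(\mu)=+\infty$. Finally, let $Q=Q_{\rm ini}+Q_{\rm dyn}^{\rm sym}$ in the symmetric case and $Q=Q_{\rm ini}+Q_{\rm dyn}^{\rm asym}$ in the asymmetric case.

\begin{theorem}\label{thm:main}
Let $\rho_0:\R\to[0,1]$ be measurable, let $\sqrt N\ll a_N\ll N$, and assume {\rm(H1)} and {\rm(H2)}. In both cases $Q$ has compact level sets, and for all closed $\mathcal C$ and open $\mathcal O$ in $\mathcal D([0,T],\mathcal S')$,
\[\limsup_{N\to\infty}\frac N{a_N^2}\log\PP(\mu^N\in\mathcal C)\le-\inf_{\mathcal C}Q,\qquad
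\liminf_{N\to\infty}\frac N{a_N^2}\log\PP(\mu^N\in\mathcal O)\ge-\inf_{\mathcal O}Q.\]
\end{theorem}

\begin{remark}
Under $\pi_r$ we have $\psi_t=r^{-2}\int_0^t\mu_s\,ds$ and $U(t,x)=U_0(x-A'(r)t)$. This gives back \cite[Theorem 2.1]{Z}, without the condition $a_N\gg\sqrt N(\log N)^2$.
\end{remark}

\begin{remark}
Start from the product measure with $\rho_0\equiv1/2$. In the symmetric case, the paths of finite cost are $\mu_t=\mu_0+\pa_x^2\psi_t$, where $\mu_0\in L^2$ and $\min\{\psi,\pa_t\psi-4\pa_x^2\psi-4\mu_0\}=0$. In the asymmetric case, $U(t,x)=\min_{[x-2t,x]}U_0$. In both cases a nonpositive $\mu_0$ stays frozen, whereas a nonnegative one moves. So $Q$ is not an even function, and in particular not quadratic.
\end{remark}

\section{The symmetric case: upper and lower bounds}\label{sec:sym}

We show that $\mu^N$ is asymptotically a function of the initial field and of a martingale field, and then contract.

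\subsection{Particle labels as coordinates}\label{ss:labels}
Put $\Phi_0(x)=\int_0^xF_0$, $\Phi=\Phi_0+\int_0^t\theta\,ds$ and $F=\pa_x\Phi$, so that $\pa_xF=\rho$. The next lemma is proved in Appendix \ref{app:pde}.

\begin{lemma}\label{lem:pde}
Equation \eqref{stefan} has a unique solution, and $\theta$ is continuous for $t>0$. Moreover:
\begin{itemize}
\item[(a)] $|\pa_x\theta|\le Ct^{-1/2}$, with $C$ universal.
\item[(b)] If $\theta(s,x)>0$, then $\theta(t,x)>0$ for all $t>s$.
\item[(c)] If $\tilde\rho$ is another solution and $|F_0-\tilde F_0|\le\delta\jp x$, then $\chi=\Phi-\tilde\Phi$ satisfies $|\pa_x\chi|\le C\delta\jp x$ and $|\chi(t,x)-\chi(s,x)|\le C\delta\jp x|t-s|^{1/2}$ for $s,t\le T$, with $C=C(T)$.
\end{itemize}
\end{lemma}

By (b), $\cA=\{\Phi>\Phi_0\}$. Hence $F(s,x)=F_0(x)$ for $s\le t$ when $(t,x)\notin\cA$, and $\rho_t=\rho_0$ at almost every such $x$. In particular, if $\rho_s\ge1/2$ a.e.\ on an interval, this remains true at later times.

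We use $y=F(t,x)$ as a space variable and write $(f\circ F)(t,x)=f(t,F(t,x))$. Let $\cR$ be the closure of the range of $F(t,\cdot)$, and $\cR^\circ$ its interior. They do not depend on $t$, since $0\le\Phi-\Phi_0\le t$. Define $\alpha$ by $\alpha\circ F=\theta$, with $\alpha=0$ outside the range of $F$, and let $w=\int_0^t\alpha\,ds$. On each component of $\{\theta(t,\cdot)>0\}$ the slope of $F$ is at least $1/2$, and $\theta$ vanishes at its finite endpoints. Therefore
\begin{equation}\label{lip}
|\pa_y\alpha|\le Ct^{-1/2},\qquad|\pa_yw|\le Ct^{1/2}.
\end{equation}
Let $P(t,y)=\sup_x\{xy-\Phi(t,x)\}$, and let $\hat\cG$ be the image of $\cG$ under $(t,x)\mapsto(t,F(t,x))$, which is open. The envelope theorem gives $\pa_tP=-\alpha$. Also $(2-\theta)\rho\le1$, with equality in $\cG$. Thus
\begin{equation}\label{macro}
P(t,\cdot)=P(0,\cdot)-w(t,\cdot),\qquad \pa_y^2P\ge2-\alpha\ \text{ on }\cR^\circ,\ \text{ with equality in }\hat\cG.
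\end{equation}
We have $(t,x)\notin\cA$ if and only if $w(t,F(t,x))=0$, since both say that the tangent to $\Phi(t,\cdot)$ at $x$ lies below $\Phi_0$. So $\{w>0\}=\{\alpha>0\}\subset\hat\cG$.

By \eqref{macro}, $P+2t$ and $\alpha$ are caloric in $\hat\cG$. The inverse change of variables $x=\pa_yP$ is then smooth and caloric there. It follows that $\rho$ is smooth in $\cG$, and that
\begin{equation}\label{chain}
\mathcal L(f\circ F)=(\pa_tf-\pa_y^2f)\circ F\ \text{ in }\cG,\qquad\mathcal L:=\pa_t-\rho^{-2}\pa_x^2.
\end{equation}

We now define the microscopic analogues. Label the particles in increasing order, with positions $X_k(t)$ and $X_0(0)\le0<X_1(0)$. Let $F^N(t,\cdot)$ be the continuous function with slope $\eta_i(t)$ on the cell of $i$ and $F^N(t,hX_k(t))=kh$ (take $F^N=0$ if there is no particle). Let $\cR_N$ be its range and $U_0^N=\e^{-1}(F^N(0,\cdot)-F_0)$. Then $U_0^N(0)=0$ and
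\begin{equation}\label{muF}
\|\mu^N-\e^{-1}\pa_x(F^N-F)\|\le C/a_N.
\end{equation}

Put $\sigma_k=1$ if particles $k$ and $k+1$ exist and are adjacent, and $\sigma_k=0$ otherwise. Particle $k$ jumps right at rate $N^2\sigma_{k-1}(1-\sigma_k)$ and left at rate $N^2\sigma_k(1-\sigma_{k-1})$. Hence
\[M_k(t)=X_k(t)-X_k(0)-N^2\int_0^t(\sigma_{k-1}-\sigma_k)\,ds\]
are orthogonal martingales with brackets $N^2\int_0^t(\sigma_k-\sigma_{k-1})^2ds$. We put $M_k=0$ if there is no particle $k$. Define
\[w^N(t,kh)=\int_0^t\sigma_k\,ds,\qquad m^N(t,0)=0,\qquad m^N(t,kh)-m^N(t,(k-1)h)=\frac{M_k(t)}{Na_N},\]
and interpolate linearly in $y$. Let $P_0^N$ be the Legendre transform of $\Phi_0^N=\int_0^xF^N(0,\cdot)$, and set
\begin{equation}\label{micro}
P^N(t,\cdot)=P_0^N-w^N(t,\cdot)+\e m^N(t,\cdot).
\end{equation}
On $((k-1)h,kh)$, the slope of $P^N(t,\cdot)-P_0^N$ is $h(X_k(t)-X_k(0))$. So the Legendre transform $\Phi^N(t,\cdot)$ of $P^N(t,\cdot)$ is a primitive of $F^N(t,\cdot)$, and $\Delta_hP^N(t,kh)=X_{k+1}(t)-X_k(t)$.

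For $f:\R\to\R$ let
\[[f]=\sup_{R\ge1}\ \sup_{|y|,|y'|\le R}\frac{|f(y)-f(y')|}{R^{3/4}|y-y'|^{1/4}}.\]
Let $E^N_L$ be the event that $[U_0^N]\le L$ and that $[m^N(t,\cdot)-m^N(s,\cdot)]\le L(|t-s|+h)^{1/4}$ for all $s,t\le T$. Fix dense sequences $(\phi_n)$ in $C_c^\infty(\R)$ and $(G_n)$ in $C_c^\infty((0,T)\times\cR^\circ)$, and set
\[\Xi^N=\Big(\mu_0^N(\phi_n),\ \iint m^N\pa_t\pa_yG_n\Big)_{n\ge1}\in(\R^2)^{\mathbb N}.\]
We identify a pair of functions $(u,f)$ with the sequence $(\int u\phi_n,\iint fG_n)_n$. Put
\[I(u,f)=\int\frac{u^2}{2B}\,dx+\int_0^T\!\!\int_\cR\frac{f^2}{4\alpha(1-\alpha)}\,dy\,dt,\]
with $0/0=0$, and $I=+\infty$ at sequences not of this form.

The theorem rests on the next two results. The first is deterministic and is proved in Section \ref{sec:lin}. The second is proved in Subsections \ref{ss:tight} and \ref{ss:noise}.

\begin{proposition}\label{prop:lin}
Fix $L$, and for each $N$ in a subsequence take a trajectory in $E_L^N$.
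\begin{itemize}
\item[(i)] $w^N\to w$ and $P^N\to P$ locally uniformly on $[0,T]\times\cR^\circ$.
\item[(ii)] If $\Xi^N\to(u,f)$ and $I(u,f)<\infty$, then $\|\mu^N-\mu\|\to0$, where $\mu=\Gamma(u,f)$ is the unique admissible path with
\begin{equation}\label{control}
\mu_0=u,\qquad\bar\mu_t=-\pa_x\int_0^tj_s\,ds,\qquad j=\rho\,(f\circ F).
\end{equation}
\end{itemize}
\end{proposition}

\begin{lemma}\label{lem:noise}
We have $\lim_{L\to\infty}\limsup_N\kappa^{-1}\log\PP((E_L^N)^c)=-\infty$. Moreover, $\Xi^N$ satisfies the large deviation principle with speed $\kappa$ and good rate function $I$.
\end{lemma}

\subsection{Proof of the upper and lower bounds}\label{ss:contr}
Given $b<\infty$, choose $L$ with $\limsup\kappa^{-1}\log\PP((E_L^N)^c)<-b$. By the lower bound for $\Xi^N$, every point of the compact set $\{I\le b\}$ is the limit of $\Xi^N$ along trajectories in $E^N_L$. So $\Gamma$ is defined on this set, and a diagonal argument shows that it is continuous there.

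Let $\mathcal K\subset\{I\le b\}$ be compact and let $\mathcal O\supset\Gamma(\mathcal K)$ be open. There is an open set $\mathcal N\supset\mathcal K$ such that, for large $N$,
\[E^N_L\cap\{\Xi^N\in\mathcal N\}\subset\{\mu^N\in\mathcal O\}.\]
Otherwise we could extract a sequence contradicting Proposition \ref{prop:lin}(ii). Let $Q'(\mu)=\inf\{I(\xi):\Gamma(\xi)=\mu\}$. Taking for $\mathcal K$ a single point gives the lower bound with rate $Q'$. Taking $\mathcal K=\{I\le b\}$ and $\mathcal O=\mathcal C^c$, with $b<\inf_{\mathcal C}Q'$, gives the upper bound. The level sets of $Q'$ are the compact sets $\Gamma(\{I\le b\})$.

It remains to see that $Q'=Q$. By the Riesz theorem, $Q_{\rm ini}(\mu)=\int u^2/(2B)$ if $\mu_0$ is a function $u$, and it is infinite otherwise. Likewise, for admissible $\mu$, $Q_{\rm dyn}^{\rm sym}(\mu)$ is the infimum of $\iint j^2/(4A(\rho))$ over the $j$ such that $\bar\mu_t=-\pa_x\int_0^tj_s\,ds$ for all $t$. Since $A(\rho)=\rho\theta(1-\theta)$, the substitution $j=\rho\,(f\circ F)$ turns this integral into the second term of $I$. By the uniqueness in Proposition \ref{prop:lin}(ii), $Q'=Q$. \qed

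\subsection{Exponential tightness}\label{ss:tight}
We use Freedman's inequality \cite[Lemma 2.1]{vdG}. If a martingale starts from $0$, has jumps at most $b$ and has bracket at most $v$, then its modulus ever exceeds $r$ with probability at most $2\exp\{-r^2/(2v+2br)\}$.

Let $J=[y,y']$, and let $J'$ be a time interval with $|J'|\ge h$. Over $J'$, the martingale $m^N(\cdot,y')-m^N(\cdot,y)$ has bracket at most $|J||J'|/\kappa$. Its jumps are at most $\min(h,|J|)/\kappa\le(|J||J'|)^{1/2}/\kappa$. So for $r\ge1$, its oscillation over $J'$ exceeds $2r(|J||J'|)^{1/2}$ with probability at most $2e^{-\kappa r/4}$.

Apply this to the dyadic intervals $J\subset[-2^i,2^i]$ of length $2^{i-k}$ and $J'\subset[0,T]$ of length $2^{-n}T\ge h$, with $r=cL2^{i/2+(k+n)/4}$. For large $L$, the probabilities sum over all $i,k,n\ge0$ and all these intervals to at most $Ce^{-c\kappa L}$. Outside these events, the oscillations are at most $CcL2^{3i/4}(|J||J'|)^{1/4}$. Dyadic chaining gives the bound on $m^N$ in $E^N_L$, if $c$ is small. By (H1), $|U_0^N(y')-U_0^N(y)|$ exceeds $r|J|^{1/2}$ with probability at most $Ce^{-c\kappa r}$, so the same argument applies to $U_0^N$. This proves the first part of Lemma \ref{lem:noise}.

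\subsection{Moderate deviations for the noise}\label{ss:noise}
We first show that, for $G\in C_c((0,T)\times\cR^\circ)$,
\begin{equation}\label{qv}
\int_0^Th\sum_kG(t,kh)(\sigma_k-\sigma_{k-1})^2dt\longrightarrow2\iint G\alpha(1-\alpha)
\end{equation}
super-exponentially at speed $\kappa$. By Subsection \ref{ss:tight} we may work on $E_L^N$. By Proposition \ref{prop:lin}(i), $h\sum_k\sigma_k\delta_{kh}\,dt$ converges vaguely to $\alpha\,dy\,dt$, uniformly on $E^N_L$. So we only need to replace $\sigma_k\sigma_{k+1}$ by $\alpha^2$. Now $\sigma_k\sigma_{k+1}\le\sigma_k$, and $\alpha$ vanishes outside the open set $\{w>0\}$. It therefore suffices to consider test functions $\mathbf 1_{[t_1,t_2]}(t)G(y)$, where $G$ is smooth and supported in the interior of a compact interval $J$ on which $w(t_1,\cdot)>0$.

A gap $X_{k+1}-X_k$ can increase only from $1$ to $2$. Hence
\begin{equation}\label{notrap}
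w^N(t,kh)>0\quad\Longrightarrow\quad X_{k+1}(s)-X_k(s)\le2\ \text{ for all }s\ge t.
\end{equation}
So for large $N$, the event $E^N_L$ implies that all gaps with $kh\in J$ are at most $2$ at time $t_1$. Given the latter event, $\sigma$ evolves in $J$ after time $t_1$ as a symmetric simple exclusion process.

Let $\ell=\lfloor\delta N\rfloor$ with $\delta$ small. Define $b(r)$, $r\ge1$, by $b(r)-b(r+1)=(1-(r-1)/\ell)^+$ and $b(r)=0$ for $r>\ell$. The function $W=h^3\sum_k\sum_{r\ge1}G(kh)b(r)\sigma_k\sigma_{k+r}$ is $O(\delta^2)$, and summation by parts gives
\[N^2\mathscr LW=2h\sum_kG(kh)\,\sigma_k\Big(\frac1\ell\sum_{r=2}^{\ell+1}\sigma_{k+r}-\sigma_{k+1}\Big)+O(\delta).\]
The Dynkin martingale of $W$ has jumps $O(\delta h^2)$ and bracket $O(\delta^2h)$. It exceeds $\delta$ with probability at most $2e^{-cN}$, which is negligible since $\kappa\ll N$. In $J$ we have $\sigma_k=2-\Delta_hP^N(t,kh)$. The convex functions $P^N$ converge to $P$, which is smooth there, so their gradients converge uniformly. Thus the average over $r$ equals $\alpha(t,kh)+O(\delta)+o(1)$ on $E_L^N$. Letting $\delta\to0$ proves \eqref{qv}.

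Now let $G\in C_c^\infty((0,T)\times\cR^\circ)$. Then $Z^N:=\iint m^N\pa_t\pa_yG=(Na_N)^{-1}\sum_k\int\bar G_k\,dM_k$, where $\bar G_k$ is the mean of $G$ over $((k-1)h,kh)$. The associated mean-one exponential martingale has terminal value $\mathscr M(G)=\exp\{\kappa(Z^N-K^N)\}$, where
\[K^N=\frac12\int_0^Th\sum_k\bar G_k^2(\sigma_k-\sigma_{k-1})^2dt+O(\e h).\]
The variable $K^N$ is bounded, so $\mathscr M(G)^2\le e^{C\kappa}\mathscr M(2G)$. By (H2), \eqref{qv} and the Cauchy--Schwarz inequality,
\[\kappa^{-1}\log\E\, e^{\kappa(\mu_0^N(\phi)+Z^N)}\longrightarrow\frac12\int B\phi^2+\iint G^2\alpha(1-\alpha).\]
The G\"artner--Ellis and Dawson--G\"artner theorems \cite[Theorems 2.3.6 and 4.6.1]{DZ} give a large deviation principle for $\Xi^N$ with a good rate function. By the Riesz theorem this function is $I$. \qed

\section{The symmetric case: linearization}\label{sec:lin}

In this section we prove Proposition \ref{prop:lin}. The trajectories are fixed, and expectations refer to an auxiliary random walk or Brownian motion. Let $\tilde\Phi^N,\tilde F^N,\tilde P^N,\tilde w^N$ be the objects of Subsection \ref{ss:labels} for the solution of \eqref{stefan} with initial density $\pa_xF^N(0,\cdot)$. Put
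\[\tilde V^N=\e^{-1}(\tilde\Phi^N-\Phi),\qquad v^N=\e^{-1}(w^N-\tilde w^N).\]
By Lemma \ref{lem:pde}(c), the $\tilde V^N$ are locally equicontinuous, with $|\pa_x\tilde V^N|\le C\jp x$ and $|\tilde V^N|\le C\jp x^2$. In particular $\tilde F^N\to F$ locally uniformly, and $\tilde P^N\to P$ and $\tilde w^N\to w$ locally uniformly on $[0,T]\times\cR^\circ$. By \eqref{macro} and \eqref{micro},
\begin{equation}\label{PP}
\tilde P^N-P^N=\e(v^N-m^N)\quad\text{on }\cR_N.
\end{equation}

We shall use the following consequence of the definition of the Legendre transform. If $f,g$ are convex and $C^1$, with $g''\le1$, and if $d=g^*-f^*$, then
\begin{equation}\label{leg}
d(g'(x))\le f(x)-g(x)\le d(f'(x))-\tfrac12(f'(x)-g'(x))^2.
\end{equation}

\subsection{The obstacle problem}
Let $y=kh$ be interior to $\cR_N$. Then
\[\pa_tw^N+\Delta_hP^N=\sigma_k+X_{k+1}-X_k\ge2,\]
with equality if $w^N(t,y)>0$, by \eqref{notrap}. Averaging \eqref{macro} against the tent kernel and using \eqref{lip}, we get
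\[\pa_t\tilde w^N+\Delta_h\tilde P^N\ge2-Cht^{-1/2}.\]
The left side is also at most $2+Cht^{-1/2}$ if $\tilde w^N(t,\cdot)>0$ on $[y-h,y+h]$. Define
\[\zeta^N(t,\cdot)=\int_0^t\Delta_he^{(t-s)\Delta_h}m^N(s,\cdot)\,ds,\qquad D^N=v^N+\zeta^N.\]
Since $(\pa_t-\Delta_h)\zeta^N=\Delta_hm^N$, identity \eqref{PP} gives
\[\e(\pa_t-\Delta_h)D^N=(\pa_tw^N+\Delta_hP^N)-(\pa_t\tilde w^N+\Delta_h\tilde P^N).\]

Let $Y^N$ be the random walk with generator $\Delta_h$ started at any $y\in h\Z$. Let $\tau_1$ be the first time $s$ at which $w^N(t-s,Y^N_s)=0$. Let $\tau_2$ be the first time $s$ at which $\tilde w^N(t-s,\cdot)$ has a zero within distance $h$ of $Y_s^N$. Both are at most $t$, and before either of them the walk is interior to $\cR_N$. At $\tau_1$ we have $v^N\le0$. At $\tau_2$ we have $v^N\ge-Ch/\e$, by \eqref{lip}. Since $h/\e=1/a_N$, Dynkin's formula yields
\begin{equation}\label{sandwich}
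E\,\zeta^N(t-\tau_2,Y^N_{\tau_2})-\frac C{a_N}\ \le\ D^N(t,y)\ \le\ E\,\zeta^N(t-\tau_1,Y^N_{\tau_1})+\frac C{a_N}.
\end{equation}
Between grid points, $D^N$ is within $C/a_N$ of its linear interpolation.

Let $p_t$ be the kernel of $e^{t\Delta_1}$ on $\Z$. For $t\ge1$, Plancherel's identity gives $\|\Delta_1p_t\|_2\le Ct^{-5/4}$ and $\|k^2\Delta_1p_t\|_2\le Ct^{-1/4}$. Splitting at $|k|=\sqrt t$ and using Cauchy--Schwarz, we obtain
\begin{equation}\label{kernel}
\sum_k|k|^\beta|\Delta_1p_t(k)|\le Ct^{\beta/2-1},\qquad0\le\beta\le5/4.
\end{equation}
For $t\le1$ this is clear. The kernel $\Delta_1p_t$ has sum zero, and $|f(y+z)-f(y)|\le[f](\jp y^{3/4}|z|^{1/4}+|z|)$. Hence $|\Delta_he^{r\Delta_h}f(y)|\le C[f]\jp yr^{-7/8}$ for $r\le T$. It follows that $|\zeta^N|\le C\jp y$, and then $|v^N|\le C\jp y$ by \eqref{sandwich}. Together with \eqref{PP}, this proves part (i). By \eqref{leg}, it also gives
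\begin{equation}\label{apriori}
|F^N-\tilde F^N|^2\le C\e\jp x,\qquad|\Phi^N-\tilde\Phi^N|\le C\e\jp x.
\end{equation}

\subsection{The contribution of the noise}
Assume now that $\Xi^N\to(u,f)$ with $I(u,f)<\infty$. By the definition of $E_L^N$, we may pass to a subsequence along which $U_0^N\to U_0$, $m^N\to m$ and $\tilde V^N\to\tilde V$ locally uniformly, with continuous limits. Then $U_0'=u$, and $m(t,y)=\int_0^t\int_0^yf$ for $y\in\cR$. Since $f$ vanishes where $\alpha$ does, $\pa_ym=0$ a.e.\ on $\{w=0,\ y\in\cR\}$.

For each $r>0$, the rescaled kernel of $\Delta_he^{r\Delta_h}$ converges uniformly to that of $\pa_y^2e^{r\pa_y^2}$, by Fourier inversion. With \eqref{kernel} and dominated convergence, this shows that $\zeta^N$ converges locally uniformly. Its limit $\zeta$ is continuous, grows at most linearly, and satisfies $(\pa_t-\pa_y^2)\zeta=\pa_y^2m$.

Let $Y$ be the Brownian motion with generator $\pa_y^2$ started at $y$. Let $\tau_*$ be the first time $s\ge0$ at which $(t-s,Y_s)\notin\hat\cG$. The function $D(t,y)=E\,\zeta(t-\tau_*,Y_{\tau_*})$ is caloric in $\hat\cG$.

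\begin{lemma}\label{lem:D}
We have $D=\zeta$ on $\{w=0\}$. If $(t_N,y_N)\to(t,y)\in[0,T]\times\cR$, then $D^N(t_N,y_N)\to D(t,y)$.
\end{lemma}

\begin{proof}
The first assertion is clear outside $\hat\cG$. Let $(t,y)\in\hat\cG$ with $w(t,y)=0$. Let $\Pi$ be the open set of points that can be reached from $(t,y)$ by paths in $\hat\cG$ with strictly decreasing time. The function $\alpha\ge0$ is caloric in $\hat\cG$ and vanishes at $(t,y)$. By the strong maximum principle, $\alpha=0$ in $\Pi$, and so $w=0$ and $\pa_ym=0$ in $\Pi$. Thus $\zeta$ is caloric in $\Pi$, and optional stopping gives $D(t,y)=\zeta(t,y)$.

Next we locate zeros of $w^N$ and $\tilde w^N$. Let $0<s<t_0\le T$, let $y_0\in\cR$ with $(t_0,y_0)\notin\hat\cG$, and let $J\ni y_0$ be an open interval. We claim that
\begin{equation}\label{zeros}
\text{for large $N$, each of $w^N(s,\cdot)$ and $\tilde w^N(s,\cdot)$ has a zero in $J$.}
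\end{equation}
Suppose not. Then, along a subsequence and at all times $t'\in[s,T]$, either all gaps with labels in $J$ are at most $2$, or $\pa_x\tilde F^N\ge1/2$ wherever $\tilde F^N\in J$. Both $F^N$ and $\tilde F^N$ converge to $F$. So $\rho_{t'}\ge1/2$ a.e.\ on the nonempty open interval $\{F(t',\cdot)\in J\}$, which $F(t',\cdot)$ must then map onto $J$. The bound $\rho\ge1/2$ persists at later times. Hence $(t_0,y_0)\in\hat\cG$, a contradiction.

We may assume $y_N\in h\Z$. Let $\tau^N$ be either stopping time in \eqref{sandwich} for the point $(t_N,y_N)$. By Donsker's theorem and Skorokhod's representation, any subsequence has a further one along which $(Y^N,\tau^N)\to(Y,\tau)$ almost surely. Part (i) and the convergence of $\tilde w^N$ give $w(t-\tau,Y_\tau)=0$.

We show that $\tau\le\tau_*$. Suppose that $t_0=t-\tau_*>0$, and fix $\delta\in(0,t_0)$. Almost surely, there are $\delta'>0$ and an open interval $J\ni Y_{\tau_*}$ such that $Y$ visits both sides of $\bar J$ during $[\tau_*+2\delta',\tau_*+\delta]$. For large $N$, the walk $Y^N$ then visits every grid point within distance $h$ of $J$ in that period. Apply \eqref{zeros} with $s=t_0-\delta'$, and note that a zero at time $s$ is a zero at all earlier times. We get $\tau^N\le\tau_*+\delta$ for large $N$, as required.

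The increments of $Y^N$ after $\tau^N$ form a copy of the walk independent of $(\tau^N,Y^N_{\tau^N})$, and this property passes to the limit. Since $|\zeta^N|\le C\jp y$, we conclude that
\[E\,\zeta^N(t_N-\tau^N,Y^N_{\tau^N})\to E\,\zeta(t-\tau,Y_\tau)=E\,D(t-\tau,Y_\tau)=D(t,y).\]
The lemma follows from \eqref{sandwich}.
\end{proof}

The lemma implies that $v=D-\zeta$ is continuous on $[0,T]\times\cR$. By \eqref{PP}, \eqref{leg} and \eqref{apriori},
\begin{equation}\label{noiselimit}
\e^{-1}(\Phi^N-\tilde\Phi^N)\to(v-m)\circ F\quad\text{locally uniformly.}
\end{equation}
Here $v\circ F=0$ outside $\cA$, and $(\pa_t-\pa_y^2)(v-m)=-\pa_tm$ in $\hat\cG$.

\subsection{The contribution of the initial data}
Let $V_0=\int_0^xU_0$. Then
\[\tilde V-V_0=\lim\e^{-1}\big\{(\tilde\Phi^N-\Phi_0^N)-(\Phi-\Phi_0)\big\},\]
so $\tilde V\ge V_0$ outside $\cA$. Consider a point of $\cA\cup\{\tilde V>V_0\}$. For large $N$ we have $\tilde\Phi^N>\Phi_0^N$ in a fixed neighbourhood of it. There $\pa_x\tilde F^N\ge1/2$, and hence $\rho\ge1/2$. So the point belongs to $\cG$. This shows that $\tilde V=V_0$ outside $\cG$.

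By \eqref{leg}, $\e^{-1}(P-\tilde P^N)$ converges locally uniformly in $\hat\cG$ to $\tilde V$, read in the variable $y$. By \eqref{macro}, $(\pa_t-\pa_y^2)(P-\tilde P^N)\ge0$ on any relatively compact open subset of $\hat\cG$ for large $N$, with equality where $\tilde w^N>0$. Passing to the limit and using \eqref{chain}, we obtain
\begin{equation}\label{initlimit}
\mathcal L\tilde V\ge0\ \text{ in }\cG,\quad\text{with equality in }\cA\cup\{\tilde V>V_0\}.
\end{equation}

\subsection{Identification of the limit}
Let $V=\tilde V+(v-m)\circ F$ and $\mu=\pa_x^2V$. By \eqref{muF}, \eqref{apriori} and \eqref{noiselimit}, $\|\mu^N-\mu\|\to0$. Put
\[n(t,x)=\int_0^t\int_0^{F(s,x)}f(s,y)\,dy\,ds,\qquad\psi=V-V_0+n.\]
Outside $\cA$ we have $n=m\circ F$, and so $\psi=\tilde V-V_0$. In $\cG$,
\[\pa_t\psi-\rho^{-2}\mu=\mathcal LV+(\pa_tm)\circ F=\mathcal L\tilde V.\]
Thus \eqref{adm} holds, by \eqref{initlimit}. Moreover $\bar\mu_t=-\pa_x^2n$, which is \eqref{control}.

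It remains to prove uniqueness, which also removes the need for subsequences. Let $\mu,\tilde\mu$ be admissible solutions of \eqref{control}, and put $\chi=\psi-\tilde\psi$. Then $\mu-\tilde\mu=\pa_x^2\chi$. The set $\{\chi>0\}$ is contained in $\cA\cup\{\psi>0\}$, so $\mathcal L\chi\le0$ there. If this set were nonempty, then for small $\delta$ the function $\chi-\delta e^{5t}\cosh x$ would have a positive maximum on $[0,T-\delta]\times\R$. Since $\rho^{-2}\le4$, near the maximum it is a strict subsolution of the heat equation in the variable $y$. This contradicts the mean value inequality. By symmetry $\chi=0$. \qed

\section{The asymmetric case}\label{sec:asym}

We keep the definitions of $F^N$, $U_0^N$ and $[\,\cdot\,]$, and \eqref{muF} still holds. Other notation is local to this section. Let $\tilde F^N$ solve \eqref{HJ} with initial data $F^N(0,\cdot)$. The following estimate, proved in Subsection \ref{ss:lpp}, says that the noise is negligible.

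\begin{proposition}\label{prop:lpp}
For every initial configuration, every $t\le T$, $x\in h\Z$ and $C\sqrt N\le\lambda\le N$,
\[\PP\big(N|F^N-\tilde F^N|(t,x)>C\lambda\big)\le C\exp\{-c\lambda^{3/2}N^{-1/2}\},\]
where the constants depend only on $T$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main} in the asymmetric case]
Choose $\lambda_N$ with $\max(\sqrt N,\e^{1/3}a_N)\ll\lambda_N\ll a_N$. Then $\lambda_N^{3/2}N^{-1/2}\gg\kappa+N^{1/4}$. Apply Proposition \ref{prop:lpp} with $\lambda=\lambda_N\jp x$ on a space-time grid of mesh $h$. When $\lambda>N$, use instead that the number of jumps across a bond is dominated by a Poisson variable of mean $TN$. Each probability is at most $C\exp\{-c\jp x\lambda_N^{3/2}N^{-1/2}\}$. Now $F^N$ is monotone in each variable and $\tilde F^N$ is Lipschitz. So, outside an event that is super-exponentially small at speed $\kappa$,
\begin{equation}\label{close}
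\e^{-1}|F^N-\tilde F^N|\le C(\lambda_N/a_N)\jp x\quad\text{on }[0,T]\times\R.
\end{equation}

Let $E_L^N$ be the event that \eqref{close} holds and $[U_0^N]\le L$, and let $\Xi^N=(\mu_0^N(\phi_n))_n$. By (H1) and (H2), Lemma \ref{lem:noise} holds with $I(u)=\int u^2/(2B)$. If $\Xi^N\to u$ along trajectories in $E_L^N$, then $U_0^N\to U_0=\int_0^xu$ locally uniformly. So $U_0$ is a tangent direction. By Proposition \ref{prop:der}, \eqref{close} and \eqref{contract} below, $\|\mu^N-\pa_xU\|\to0$. The first two paragraphs of Subsection \ref{ss:contr} now apply with $\Gamma(u)=\pa_xU$.
\end{proof}

\subsection{A variational formula}
In the $(x,y)$-plane we also use the coordinates $(\xi_1,\xi_2)=(x-y,x-2y)$. A Lipschitz curve is \emph{directed} if $\xi_1$ and $\xi_2$ are nondecreasing along it. Its \emph{duration} is $\int g(\dot\xi_1,\dot\xi_2)$, where $g(m,n)=(\sqrt m+\sqrt n)^2$. The function $g$ is concave and homogeneous, so replacing an arc by its chord does not decrease the duration. For a height function $F_0$, let $\sD=\{y\le F_0(x)\}$. Then
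\begin{equation}\label{cone}
\sD\text{ is stable under translations with }\Delta\xi_2\ge\Delta\xi_1\ge0.
\end{equation}
These are the directed translations with $\Delta y\le0$. A directed segment of duration $1$ has $\Delta x=v\in[-1,2]$ and $\Delta y=v/2-\Lambda(v)$, where $\Lambda(v)=\frac12(2-\sqrt{2+v})^2$.

\begin{lemma}\label{lem:var}
The solution of \eqref{HJ} is
\[F(t,x)=\max\{y:\ \text{some directed curve in $\sD$ of duration at least $t$ ends at }(x,y)\}.\]
\end{lemma}

\begin{proof}
Let $F$ denote the right side. By deleting an initial arc we may take the duration equal to $t$. Then $\Delta\xi_1+\Delta\xi_2\le t$, and the maximum is attained by compactness and concavity. By \eqref{cone}, $F(t,\cdot)$ is a height function. Also $F$ is nonincreasing and $1$-Lipschitz in $t$, since we may append a segment along which $x$ is constant. Clearly $F(0,\cdot)=F_0$.

Let a smooth $\phi$ touch $F$ at $(t,x)$, $t>0$, and put $r=\pa_x\phi(t,x)\in[0,1]$. Suppose it touches from below. If $F(t,x)=F_0(x)$, then $F(\cdot,x)$ is constant on $[0,t]$, so $\pa_t\phi\ge0$. Otherwise we may append short segments in any direction, which gives $\pa_t\phi+vr\ge v/2-\Lambda(v)$ for $v\in[-1,2]$. The choice $v=\max(r,\frac12)^{-2}-2$ yields $\pa_t\phi+A(r)\ge0$.

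Suppose $\phi$ touches from above. Then $\pa_t\phi\le0$, which suffices if $r\le1/2$. If $r>1/2$, Cauchy--Schwarz gives
\[r\dot x-\dot y=(2r-1)\dot\xi_1+(1-r)\dot\xi_2\ge A(r)g(\dot\xi_1,\dot\xi_2).\]
Integrating over short final arcs of an optimal curve gives $\pa_t\phi+A(r)\le0$.
\end{proof}

In particular, two solutions satisfy
\begin{equation}\label{contract}
|F-\tilde F|(t,x)\le\sup_{|z-x|\le2t}|F_0-\tilde F_0|(z).
\end{equation}
By \eqref{cone}, a directed curve in $\sD$ can be replaced by its upper concave envelope in the $\xi$-plane. So optimal curves may be taken \emph{concave} in this sense.

\subsection{Proof of Proposition \ref{prop:der}}
Fix $t>0$. Write $S=F(t,\cdot)-x/2$ and $S_0=F_0-x/2$, and similarly $S^n,S_0^n$. Put $U^n=\e_n^{-1}(S^n-S)$. A graph of slope $\frac12-q$, with $q\ge0$, has duration $\gamma(q)=g(\frac12+q,2q)$ per unit of $x$. The function $\gamma$ is concave and increasing, with $\gamma(0)=1/2$ and $\gamma'(0+)=\infty$. Given $x$, define for $x_0\in[x-2t,x+t]$ and continuous $f$
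\[\Psi(x_0,f)=\begin{cases}f(x_0)-t\Lambda((x-x_0)/t),&x_0\ge x,\\[3pt]
\sup\Big\{\min_{z\in[x_0,x]}\big(f(z)-\int_z^xq\big):\ q\ge0,\ \int_{x_0}^x\gamma(q)\ge t\Big\},&x_0<x.\end{cases}\]
As a function of $f$, it is concave and monotone, and it commutes with adding constants. It is continuous in $x_0$, as one sees by rescaling the interval, and by Jensen's inequality at $x_0=x$.

Among directed curves in $\sD$ of duration at least $t$ from abscissa $x_0$ to abscissa $x$, take a concave one with the highest endpoint. Replace by its chord the longest initial arc whose chord has $\Delta y\le0$. This is allowed by \eqref{cone}. If $x_0\ge x$, we get a segment. If $x_0<x$, we get a graph for which $q$ is bounded and nonincreasing. Hence $S(x)=\max_{x_0}\Psi(x_0,S_0)$, and the supremum in $\Psi(x_0,S_0)$ is attained by such a $q$. We now compute $\lim U^n(x)$ in three cases.

\smallskip
\emph{Case 1: $S'(x)<0$.} Lowering an optimal curve and extending it with $q=0$ shows that, for $x'<x$,
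\[S_0(x)\ge S(x)\ge\min\Big\{S(x'),\min_{[x',x]}S_0\Big\}.\]
Choose $x'$ such that $S>S(x)$ on $[x',x)$. Then $S_0(x)=S(x)$, and $x$ is the only minimizer of $S_0$ on $[x',x]$. The same inequalities for $S^n$ give
\begin{equation}\label{U1}
U^n(x)\to U_0(x).
\end{equation}

\emph{Case 2: $S'(x)>0$ and $S_0'(x)$ exists.} We claim that for every maximizer $x_0$, the concave function $\Psi(x_0,\cdot)$ has a unique supergradient $\nu_{x_0}$ at $S_0$. For $x_0\ge x$ it is $\delta_{x_0}$. Let $x_0<x$, and let $q$ be optimal, bounded and nonincreasing.

First, $S_0(x)>S(x)$. Otherwise $S_0-S$ has a minimum at $x$, so $S_0'(x)>0$, contradicting $S_0\ge S(x)$ on $[x_0,x]$. Second, $q(x-)>0$. Otherwise delete $[x-\delta,x]$, which costs a duration $O(\delta)$. Since $\gamma'(0+)=\infty$, we can recover it by increasing $q$ near $x$ by a total amount $o(\delta)$. This gives $S(x-\delta)\ge S(x)-o(\delta)$, contradicting $S'(x)>0$.

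Any supergradient $\nu$ is a probability measure on $[x_0,x]$. For every feasible $\tilde q$, the function $f(z)=S(x)+\int_z^x\tilde q$ has $\Psi(x_0,f)\ge S(x)$. Hence $\int(f-S_0)\,d\nu\ge0$. For $\tilde q=q$ we have $f\le S_0$. So $\nu$ is carried by the set where equality holds, which avoids a neighbourhood of $x$. It follows that $q$ minimizes $\int\nu[x_0,z]\,\tilde q(z)\,dz$ among feasible $\tilde q$. As $q$ is bounded away from $0$ and $\infty$, the Lagrange condition says that $\nu[x_0,z]$ is proportional to $\gamma'(q(z))$ a.e. This determines $\nu$ and proves the claim.

We deduce that
\begin{equation}\label{U2}
U^n(x)\to\max_{x_0}\int U_0\,d\nu_{x_0},\qquad\text{where}\quad\nu_{x_0}[x_0,z]=\frac{\gamma'(q(z+))}{\gamma'(q(x-))}\ \text{ if }x_0\le z<x,
\end{equation}
the maximum being over all maximizers. The lower bound holds because a continuous concave function with a unique supergradient is G\^ateaux differentiable. For the upper bound, let $x_0^n$ maximize $\Psi(\cdot,S_0^n)$, and let $\nu^n$ be a supergradient of $\Psi(x_0^n,\cdot)$ at $S_0$. Then $U^n(x)\le\int U_0\,d\nu^n+o(1)$. By continuity of $\Psi$, each limit point of $(x_0^n,\nu^n)$ is of the form $(x_0,\nu_{x_0})$ with $x_0$ a maximizer.

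\smallskip
\emph{Case 3: $S$ equals a constant $M$ on an open interval $J$.} Let $Z=\{S_0=M\}$, and for $x\in J$ let $b(x)$ be the largest maximizer. Then $b(x)<x$. Otherwise the optimal segment has $\Delta y<0$, and moving its endpoint slightly to the right would increase $S$, since $\Lambda$ is strictly decreasing.

Let $x'<x$ in $J$, and let $q$ be optimal for $x'$ on $[b(x'),x']$. Put $\tilde q=(1-\beta)q$ there and $\tilde q=0$ on $[x',x]$. For small $\beta>0$, the duration of $\tilde q$ is at least $(1-\beta)t+(x-x')/2>t$. Moreover
\[S_0(z)-\int_z^x\tilde q\ \ge\ M+\beta(S_0(z)-M)\ \ge\ M,\qquad z\in[b(x'),x].\]
Since there is duration to spare, $b(x)>b(x')$. Using $\tilde q$ for the data $S_0^n$ gives the first inequality in
\[\min_{Z\cap[b(x'),x]}U_0\le\liminf U^n(x)\le\limsup U^n(x)\le\inf_{Z\cap(b(x),x]}U_0.\]
The last one holds because $S^n(x)\le\min_{[x_0^n,x]}S_0^n$ and $\limsup x_0^n\le b(x)$. The function $b$ is strictly increasing. So, for all but countably many $x\in J$, it is continuous at $x$, and $b(x)$ is not a point of $Z$ isolated from the right. For such $x$, letting $x'\uparrow x$ gives
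\begin{equation}\label{U3}
U^n(x)\to\min_{Z\cap[b(x),x]}U_0.
\end{equation}

\emph{Conclusion.} Since $S$ is Lipschitz, the points covered by the three cases have positive measure in every interval. Suppose first that $F_0^n=F_0+\e_nU_0$ with $U_0$ Lipschitz. By \eqref{L1} and \eqref{contract}, the functions $U^n$ are locally bounded in $BV$. By \eqref{HJ} and \eqref{L1}, they are also uniformly Lipschitz in $t$ with values in $L^1_{\rm loc}$. For fixed $t$, Helly's theorem provides pointwise subsequential limits. Any two of them agree on a set of positive measure in every interval, hence at their common continuity points. This proves the proposition for such data.

In general, let $U_0^k=\e_k^{-1}(F_0^k-F_0)$. This function is Lipschitz, and by convexity $F_0+\e_nU_0^k$ is a height function for $n\ge k$. As $U_0^k\to U_0$ locally uniformly, the general case follows from \eqref{contract}. \qed

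\subsection{Proof of Proposition \ref{prop:lpp}}\label{ss:lpp}
We use microscopic units, so that $t\le TN$ and $x\in\Z$. Write $H_t(x)=NF^N(t/N,x/N)$, and define $\tilde H$ from $\tilde F^N$ in the same way. Then $\tilde H$ is given by Lemma \ref{lem:var} with $\sD=\{y\le H_0(x)\}$. A curve within distance $d$ of $\sD$ lies in $\sD$ after being lowered by $Cd$.

Let $\mathcal T(x,k)=\inf\{t:H_t(x)<k\}$, which vanishes outside $\sD$. The height $H(x)$ drops from $k$ to $k-1$ at rate one as soon as $H(x-2)<k-1$ and $H(x+1)<k+1$. In the $\xi$-coordinates this reads
\[\mathcal T(p)=\omega_p+\max\{\mathcal T(p-(1,0)),\mathcal T(p-(0,1))\},\qquad p\in\sD\cap\Z^2,\]
with independent exponential weights $\omega_p$ of rate one. So $\mathcal T(p)$ is the supremum of the weights of up-right lattice paths in $\sD$ ending at $p$. Vectors are written in the $\xi$-coordinates below.

\subsubsection{The upper bound}
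Let $p\in\sD$ be the lattice point with abscissa $x$ and height $k=\lceil\tilde H_t(x)+C_1\lambda\rceil$, where $C_1$ is large. If this point is not in $\sD$, there is nothing to prove. We bound $\PP(\mathcal T(p)>t)$. By Lemma \ref{lem:var}, no lattice path in $\sD$ ending at $p$ has more than $t$ steps. So there are $O(N^2)$ possible starting points. Fix one, $p_0$, and let $G$ be the largest weight of a path from $p_0$ to $p$ in $\sD$.

Regard lattice points as unit squares. The lower right boundary of the lowest such path is a staircase joining two corners of the rectangle spanned by $p_0$ and $p$. Its upper concave envelope is a polygon, whose sides $(m_l,n_l)$ are integer vectors of decreasing slope. By \eqref{cone}, it lies within distance $O(1)$ of $\sD$. With $\beta=\lambda/N$, put
\[(m_l',n_l')=(m_l,n_l)+\beta(m_l+n_l)(1,1),\qquad z_l=\frac{\sqrt{m_l'}}{\sqrt{m_l'}+\sqrt{n_l'}}.\]
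The polygon with the same origin and sides $(m_l',n_l')$ is also within $O(1)$ of $\sD$, and it ends within $O(\lambda)$ of $p$. Its duration is
\[\Theta=\sum_l\Big(\frac{m_l'}{z_l}+\frac{n_l'}{1-z_l}\Big).\]
Append the side $(\lambda,\lambda)$ and apply Lemma \ref{lem:var}. If $C_1$ is large, we must have $\Theta+\lambda<t$.

Put $a_i=z_l$ if column $i$ is spanned by side $l$, and $b_j=1-z_{l'}$ if row $j$ is spanned by side $l'$. A square with $l>l'$ lies to the south-east of a vertex of the polygon, hence below the staircase. So every square on a path from $p_0$ to $p$ in $\sD$ has $l\le l'$. As $z_l$ increases with $l$, such a square has $a_i+b_j\le1$. Therefore $G$ is stochastically dominated by the unconstrained passage time across the rectangle with weights of rates $a_i+b_j$.

We bound the latter by Rains' identity, following the proof in \cite{EJS}. Let $u=\sqrt{\beta/6}$. Since $z_l^2\ge m_l'/(6(m_l+n_l))$, and similarly for $1-z_l$, we have $u\le a_i,b_j$. Add a bottom row with rates $a_i+u/2$ and a left column with rates $b_j+u/2$, and let $\hat G$ be the new, larger passage time. Tilting by the exponential of $u$ times the weight of the bottom row changes its rates to $a_i-u/2$. Each bulk rate is now the sum of the two corresponding boundary rates, which is all that the proof of the Burke property in \cite[Section 4]{BCS} uses. So the increments along the right side of the rectangle are independent exponentials of rates $b_j+u/2$, and
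\[\E e^{uG}\le\E e^{u\hat G}=\prod_i\frac{a_i+u/2}{a_i-u/2}\ \prod_j\frac{b_j+u/2}{b_j-u/2}.\]
We have
\[m_l\log\frac{z_l+u/2}{z_l-u/2}\le m_l\Big(\frac u{z_l}+\frac{u^3}{z_l^3}\Big)\le\frac{um_l'}{z_l},\]
and likewise for the rows. Thus $\E e^{uG}\le e^{u\Theta}$, and $\PP(G>t)\le e^{-u\lambda}$. The sum over $p_0$ is harmless, since $u\lambda\ge cN^{1/4}$.

\subsubsection{The lower bound}
For integers $m,n\ge1$, let $\varsigma(m,n)=(m\vee n)^{1/2}(m\wedge n)^{-1/6}$. Let $G^*(m,n)$ be the largest weight of an up-right path from $(1,1)$ to $(m,n)$ that stays within distance $C_0(m\wedge n)^{2/3}$ of the segment from $0$ to $(m,n)$. The next lemma is proved in Appendix \ref{app:strip}.

\begin{lemma}\label{lem:strip}
There are universal constants $C_0,C,c$ such that $\PP(G^*\le g-r\varsigma)\le Ce^{-cr^{3/2}}$ for all $m,n\ge1$ and $r\ge0$.
\end{lemma}

Take a concave optimal curve for $\tilde H_t(x)$, of length at most $TN$. Cut it into $K$ arcs, $N^{1/4}\le K\le CN^{1/4}$, each of length at most $N^{3/4}$ and turning by at most $N^{-1/4}$. The inscribed polygon is within $\sqrt N$ of the curve and has duration at least $t$. Add $(d,d)$ to each side, where $d=\lambda N^{-1/4}$, and round up to get integer sides $(m_l,n_l)$. Lower the new polygon by a large multiple of $\lambda$ and place its vertices on the lattice. Its $C\sqrt N$-neighbourhood then lies in $\sD$, and its endpoint $p$ is within $O(\lambda)$ of the original endpoint. Hence $\mathcal T(p)$ dominates a sum of independent copies of the $G^*(m_l,n_l)$.

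Let $\chi_l=((m_l\vee n_l)/(m_l\wedge n_l))^{1/2}$. By concavity of $g$, we have $\sum_lg(m_l,n_l)\ge t+d\sum_l\chi_l$. Also $\varsigma(m_l,n_l)^3\le CN^{3/4}\chi_l$. Take $u=c\sqrt{\lambda/N}$ with $c$ small. For the $l$-th side, Lemma \ref{lem:strip} gives
\[\log\E e^{u(g-G^*)}\le C(1+u^3\varsigma^3)\le C+ud\chi_l/2.\]
Therefore $\PP(\mathcal T(p)\le t)\le\exp\{K(C-ud/2)\}$. Since $ud=c(\lambda/\sqrt N)^{3/2}$, this is at most $\exp\{-c\lambda^{3/2}N^{-1/2}\}$ once $\lambda/\sqrt N$ is large enough. Finally, $\mathcal T(p)>t$ implies $H_t(x)\ge\tilde H_t(x)-C\lambda$. \qed

\appendix

\section{Proof of Lemma \ref{lem:pde}}\label{app:pde}

For two solutions with the same data, $\chi=\Phi-\tilde\Phi$ satisfies $(\pa_t\chi)^2\le4\,\pa_t\chi\,\pa_x^2\chi$, because $\cH$ is nondecreasing and $4$-Lipschitz. Integration by parts gives
\[\frac12\int(\pa_x\chi)^2(t,x)e^{-|x|}dx\le\int_0^t\!\!\int\Big(|\pa_s\chi||\pa_x\chi|-\frac14(\pa_s\chi)^2\Big)e^{-|x|}\le\int_0^t\!\!\int(\pa_x\chi)^2e^{-|x|}.\]
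Uniqueness follows from Gronwall's lemma.

For the rest, mollify $\rho_0$, and approximate $\cH$ uniformly on $[0,1]$ by smooth $\cH_n$ with $\cH_n(0)=0$ and $1/n\le\cH_n'\le5$. The regularized problems have smooth $[0,1]$-valued solutions with bounded derivatives \cite[Chapter V]{LSU}. We prove bounds for them that are uniform in $n$.

Let $\pa_tu=\pa_x(a\pa_xu)$, with $a$ smooth and $1/n\le a\le5$. We claim that
\begin{equation}\label{linear}
|u(0,x)|\le b+|x-x_0|\ \text{ for all }x\quad\Longrightarrow\quad|u(t,x_0)|\le b+12\sqrt t.
\end{equation}
By comparison and symmetry, it is enough to bound by $6\sqrt t$ the solution with data $(x-x_0)^+$. That solution is nonnegative and nondecreasing in $x$. Its primitive $v=\int_{-\infty}^xu$ solves $\pa_tv=a\pa_x^2v$, so $v\le\frac12(x-x_0)^2+5t$. Hence $\sqrt t\,u(t,x_0)\le v(t,x_0+\sqrt t)\le6t$.

By scale invariance, $u=2t\pa_tF+(x-x_0)\pa_xF-F+F_0(x_0)$ solves this equation with $a=\cH_n'(\rho)$, and $|u(0,x)|\le|x-x_0|$. Also $|F-F_0|\le C\sqrt t$, by interpolation between $|\Phi-\Phi_0|\le5t$ and $|\rho-\rho_0|\le1$. Since $\pa_tF=\pa_x\theta$, \eqref{linear} gives (a).

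In (c), the function $\chi$ solves $\pa_t\chi=a\pa_x^2\chi$, where $a$ is a divided difference of $\cH_n$. So \eqref{linear} applies to $\pa_x\chi/\delta$, which gives the first bound. The second follows because $\chi(t,x)=E\chi(s,x+Z)$ for a random variable $Z$ with $EZ^2\le10(t-s)$.

Finally, $\theta\ge0$ solves $\pa_t\theta=\cH_n'(\rho)\pa_x^2\theta$. If $\theta(s,\cdot)\ge\delta$ on $|x-x_0|\le\pi/(2k)$, comparison on this interval gives $\theta(t,x)\ge\delta e^{-5k^2(t-s)}\cos(k(x-x_0))$. This is a quantitative form of (b).

Along a subsequence, the regularized $\Phi$ converge locally uniformly. So the densities converge weakly to some $\rho_t$, for every $t$. For $t>0$, the regularized $\theta(t,\cdot)$ are relatively compact by (a). Any limit $\bar\theta$ satisfies $\rho_t=1/(2-\bar\theta)$ on $\{\bar\theta>0\}$ and $\rho_t\le1/2$ a.e.\ elsewhere. Thus $\bar\theta=\cH(\rho_t)$, the function $\rho$ solves \eqref{stefan}, and the estimates pass to the limit. The same argument, applied to the weakly continuous map $t\mapsto\rho_t$, shows that $\theta$ is continuous. \qed

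\section{Proof of Lemma \ref{lem:strip}}\label{app:strip}

Estimates of this kind, for bounded aspect ratio, can be found in \cite{BGZ}, and the subdivision below is the usual route to them. We need uniformity in the aspect ratio. Assume $m\ge n$. Let $G(p,p')$ be the unconstrained passage time, and let $G=G((1,1),(m,n))$. By \cite[Proposition 1.4]{J}, $G$ has the law of the largest eigenvalue of the Laguerre unitary ensemble. Hence \cite[Theorem 2]{LR} gives, with universal constants,
\begin{equation}\label{LR}
\PP(G\le g-r\varsigma)\le Ce^{-cr^2}\ \ (r\ge0),\qquad\PP(G\ge g+r\varsigma)\le Ce^{-cr^{3/2}}\ \ (0\le r\le n^{2/3}).
\end{equation}

We first show that the maximal path goes farther than $sn^{2/3}$ from the diagonal with probability at most $Ce^{-cs^3}$. We may assume $C\le s\le n^{1/3}/2$. By symmetry, it is enough to consider deviations below the diagonal. Such a path visits one of the points $p_j=(\lceil(j+sn^{2/3})m/n\rceil,j)$, $1\le j\le n$. Let $\bar g$ be the linear form tangent to $g$ at $(m,n)$. Its coefficients are at most $2\varsigma$. Put $\bar G(p,p')=G(p,p')-\bar g(p'-p)$ and $e=(0,1)$.

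By \eqref{LR}, $\bar G(p_j+e,p_n+e)\ge-C\varsigma$ with probability at least $1/2$, and this event is independent of the first $j$ rows. Conditioning on the first $j$ at which the level $-r\varsigma$ is reached, we get
\[\PP\Big(\max_j\bar G((1,1),p_j)\ge-r\varsigma\Big)\le2\,\PP\big(\bar G((1,1),p_n+e)\ge-(r+C)\varsigma\big).\]
A Taylor expansion gives $(g-\bar g)(p_n+e)\le-2c_1s^2\varsigma$ for some $c_1>0$. With $r=c_1s^2$, the right side is at most $Ce^{-cs^3}$, by \eqref{LR}. Conditioning on the last $j$ instead, and starting from $p_1-e$, gives the same bound for $\max_j\bar G(p_j,(m,n))$. Outside these two events, the maximal path can visit some $p_j$ only if $G\le g-2c_1s^2\varsigma$. Another use of \eqref{LR} proves the claim.

Now let $r$ be large and $k=\min(n,\lfloor c_2r^{3/2}\rfloor)$. Cut the diagonal at the points $(\lfloor lm/k\rfloor,\lfloor ln/k\rfloor)$, and join the maximal paths of the $k$ resulting rectangles. By the claim with $s=k^{2/3}$, they all stay in the strip except with probability $Cke^{-ck^2}$. If $k=n$, they do so surely. Their weights are independent and have scales comparable to $\varsigma k^{-1/3}$. The corresponding values of $g$ add up to at least $g(m,n)-Ck\sqrt{m/n}\ge g(m,n)-Ck^{2/3}\varsigma$. By \eqref{LR} and Chernoff's bound, if $c_2$ is small, the total weight is below $g(m,n)-r\varsigma$ with probability at most $\exp\{Ck-cr^2k^{-1/3}\}\le e^{-cr^{3/2}}$. \qed

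\begin{thebibliography}{99}
\bibitem{BBCS} J. Baik, G. Barraquand, I. Corwin, T. Suidan. Facilitated exclusion process. In \emph{Computation and Combinatorics in Dynamics, Stochastics and Control}, Springer, 2018.
\bibitem{BCS} M. Bal\'azs, E. Cator, T. Sepp\"al\"ainen. Cube root fluctuations for the corner growth model associated to the exclusion process. \emph{Electron. J. Probab.} 11, 2006.
\bibitem{BGZ} R. Basu, S. Ganguly, L. Zhang. Temporal correlation in last passage percolation with flat initial condition via Brownian comparison. \emph{Comm. Math. Phys.} 383, 2021.
\bibitem{BESS} O. Blondel, C. Erignoux, M. Sasada, M. Simon. Hydrodynamic limit for a facilitated exclusion process. \emph{Ann. Inst. H. Poincar\'e Probab. Stat.} 56, 2020.
\bibitem{BES} O. Blondel, C. Erignoux, M. Simon. Stefan problem for a non-ergodic facilitated exclusion process. \emph{Probab. Math. Phys.} 2, 2021.
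\bibitem{DZ} A. Dembo, O. Zeitouni. \emph{Large Deviations Techniques and Applications}, 2nd ed. Springer, 1998.
\bibitem{D} G. Duvaut. R\'esolution d'un probl\`eme de Stefan. \emph{C. R. Acad. Sci. Paris} 276, 1973.
\bibitem{EJS} E. Emrah, C. Janjigian, T. Sepp\"al\"ainen. Right-tail moderate deviations in the exponential last-passage percolation. arXiv:2004.04285.
\bibitem{EM} C. Erignoux, B. Massouli\'e. Cutoff for the transience and mixing time of a SSEP with traps and consequences on the FEP. arXiv:2403.20010.
\bibitem{ESZ} C. Erignoux, M. Simon, L. Zhao. Mapping hydrodynamics for the facilitated exclusion and zero-range processes. \emph{Ann. Appl. Probab.} 34, 2024.
\bibitem{EZ} C. Erignoux, L. Zhao. Stationary fluctuations for the facilitated exclusion process. arXiv:2305.13853.
\bibitem{GQ} F. Gao, J. Quastel. Moderate deviations from the hydrodynamic limit of the symmetric exclusion process. \emph{Sci. China Ser. A} 46, 2003.
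\bibitem{vdG} S. van de Geer. Exponential inequalities for martingales, with application to maximum likelihood estimation for counting processes. \emph{Ann. Statist.} 23, 1995.
\bibitem{HR} H. Holden, N. H. Risebro. \emph{Front Tracking for Hyperbolic Conservation Laws}, 2nd ed. Springer, 2015.
\bibitem{J} K. Johansson. Shape fluctuations and random matrices. \emph{Comm. Math. Phys.} 209, 2000.
\bibitem{KR} K. H. Karlsen, N. H. Risebro. A note on front tracking and the equivalence between viscosity solutions of Hamilton--Jacobi equations and entropy solutions of scalar conservation laws. \emph{Nonlinear Anal.} 50, 2002.
\bibitem{LSU} O. Ladyzhenskaya, V. Solonnikov, N. Ural'tseva. \emph{Linear and Quasilinear Equations of Parabolic Type}. AMS, 1968.
\bibitem{LR} M. Ledoux, B. Rider. Small deviations for beta ensembles. \emph{Electron. J. Probab.} 15, 2010.
\bibitem{LP} L. Levine, Y. Peres. Scaling limits for internal aggregation models with multiple sources. \emph{J. Anal. Math.} 111, 2010.
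\bibitem{M} F. Mignot. Contr\^ole dans les in\'equations variationelles elliptiques. \emph{J. Funct. Anal.} 22, 1976.
\bibitem{NP} D. Nualart, \'E. Pardoux. White noise driven quasilinear SPDEs with reflection. \emph{Probab. Theory Related Fields} 93, 1992.
\bibitem{RPV} M. Rossi, R. Pastor-Satorras, A. Vespignani. Universality class of absorbing phase transitions with a conserved field. \emph{Phys. Rev. Lett.} 85, 2000.
\bibitem{Z} L. Zhao. Moderate deviations for the facilitated exclusion process in equilibrium. arXiv:2505.01095.
\end{thebibliography}

\end{document}
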